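\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Rp}{\mathbb R^n\setminus\{0\}}
\newcommand{\e}{\varepsilon}
\newcommand{\Ds}{(-\Delta)^s}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Morse index of singular fractional Yamabe solutions]{A short proof that
singular solutions to the fractional Yamabe problem have infinite Morse index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cruz-Bl\'azquez, DelaTorre and Ruiz showed that a solution of the fractional
Yamabe equation in $\R^n$ with an isolated singularity has infinite Morse index.
We give a short proof, in which the negative directions are the solution itself
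multiplied by cut-off functions. It follows that any two singular solutions
intersect.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

For $n\geq3$, positive solutions of $-\Delta u=u^{\frac{n+2}{n-2}}$ describe
conformally flat metrics of constant positive scalar curvature. Those defined in
$\Rp$ and singular at the origin are radial, by a theorem of Caffarelli, Gidas and
Spruck \cite{CGS}, and so they can be studied through an ordinary differential
equation.

Replacing the scalar curvature by the fractional curvature of order $s\in(0,1)$
(see \cite{CG,GQ}), one arrives at the nonlocal problem
\begin{equation}\label{eq}
\Ds u=u^p\quad\text{in }\Rp,\qquad \lim_{x\to0}u(x)=+\infty .
\end{equation}
Throughout, $n>2s$,
\[
p=\frac{n+2s}{n-2s},\qquad a=\frac{n-2s}{2},\qquad
\Ds u(x)=c_{n,s}\,\mathrm{P.V.}\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy,
\]
with the usual constant $c_{n,s}>0$. Solutions are positive, and belong to the
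class in which this integral makes sense:
\begin{equation}\label{class}
u\in C^2(\Rp),\qquad \int_{\R^n}\frac{|u(y)|}{(1+|y|)^{n+2s}}\,dy<+\infty .
\end{equation}
One solution, denoted by $u_0$, is a constant multiple of $|x|^{-a}$, see
\cite{DG}. Others were constructed in \cite{DDGW}. All of them blow up at the same
rate: Caffarelli, Jin, Sire and Xiong \cite{CJSX} proved, for $n\geq2$, that each
solution of \eqref{eq} admits constants $c_1,c_2>0$ with
\begin{equation}\label{bound}
c_1|x|^{-a}\leq u(x)\leq c_2|x|^{-a}
\end{equation}
near the origin. By continuity we may assume \eqref{bound} for $0<|x|\leq3$.

Starting from \eqref{bound} and the radial symmetry of $u$, Cruz-Bl\'azquez,
DelaTorre and Ruiz obtained the following result \cite[Theorem 1.2]{CDR}. Our
purpose is to give a simpler proof of it.

\begin{theorem}\label{th:index}
Every solution of \eqref{eq} has infinite Morse index.
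\end{theorem}

The proof in \cite{CDR} passes to a nonlocal equation on the line, with a
hypergeometric kernel. Dirichlet eigenfunctions on long intervals are used to show
that every solution meets $u_0$. Two cases are then distinguished. If the solution
oscillates uniformly around $u_0$, negative directions are built from its
derivative. If it does not, regularity estimates and compactness reduce the
question to the index of $u_0$. More recently the solutions have been classified,
for $s$ close to $1$ in \cite{ADORW} and for $s=1/2$ in \cite{JLX} (see also
\cite{Bogo}); the extension to all $s\in(0,1)$ is the subject of a sequel announced
in \cite{JLX}. These classifications lie much deeper than Theorem \ref{th:index}.

Of all this we keep only \eqref{bound}. We evaluate the quadratic form of the
linearized equation at $u\eta$, where $\eta$ is a cut-off function of an annulus.
The result is $-(p-1)\int u^{p+1}\eta^2$ plus an error caused by the cut-off. The
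error is bounded independently of the annulus, whereas $\int u^{p+1}$ diverges at
the origin. So each sufficiently wide annulus provides a negative direction.

Testing with $u\eta$ is a known device. It was used by Farina \cite{Far} for the
Lane--Emden equation; see also \cite{DuGuo} for isolated singularities in the local
case. The closest antecedent is the work of D\'avila, Dupaigne and Wei
\cite[Section 2]{DDW}, who used it to show that entire, regular solutions of the
critical fractional equation have finite energy if they are stable outside a
compact set. Our contribution is to observe that the same device, applied at the
singularity, replaces the whole one-dimensional analysis of \cite{CDR}.

The intersection property, which was a tool in \cite{CDR}, now becomes a
consequence, and it holds for any pair of solutions. The case in which one of them
is $u_0$ is \cite[Theorem 1.1]{CDR}.

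\begin{theorem}\label{th:inter}
If $u_1$ and $u_2$ solve \eqref{eq} and $u_1\leq u_2$ in $\Rp$, then $u_1=u_2$.
\end{theorem}

Theorems \ref{th:index} and \ref{th:inter} are proved in Sections \ref{s:index}
and \ref{s:inter}, respectively. A reader who takes \eqref{bound} as known, as is
done in \cite{CDR}, needs nothing more. In the Appendix we show that even
\eqref{bound} can be avoided, so that the only result quoted is the Sobolev
inequality. That argument is valid for all $n>2s$, and in particular covers $n=1$.

\section{Proof of Theorem \ref{th:index}}\label{s:index}

We write $B_r=\{|x|<r\}$. On $\R^n\times\R^n$ we consider the measure
$d\mu=\frac{c_{n,s}}{2}|x-y|^{-n-2s}\,dx\,dy$, and for $w\geq0$ we set
\[
[\psi]^2=\iint(\psi(x)-\psi(y))^2\,d\mu,\qquad
R_w[\eta]=\iint w(x)w(y)\,(\eta(x)-\eta(y))^2\,d\mu .
\]
Thus $[\psi]^2=\int\psi\,\Ds\psi$ for test functions $\psi$.

\begin{definition}
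The Morse index $\Ind(u)$ of a solution $u$ of \eqref{eq} is the supremum of the
dimensions of the subspaces of $C_0^\infty(\Rp)$ on which the quadratic form of the
linearized equation,
\[
Q_u[\psi]=[\psi]^2-p\int u^{p-1}\psi^2,
\]
is negative definite.\footnote{In \cite[Definition 3.1]{CDR} the first term is
printed with a factor $1/c_{n,s}$, which corresponds to another normalization of
the equation. The one-dimensional form that is actually studied there is a positive
multiple of $Q_u$, restricted to radial functions.}
\end{definition}

We need one identity, the ground state representation (see \cite{FS} and the proof
of \cite[Lemma 2.1]{DDW}).

\begin{lemma}\label{lem}
If $w\geq0$ belongs to the class \eqref{class} and $\eta\in C^2_0(\Rp)$, then
\[
[w\eta]^2=\int w\eta^2\,\Ds w+R_w[\eta].
\]
\end{lemma}

\begin{proof}
If $\varphi$ is Lipschitz with compact support in $\Rp$, then
\begin{equation}\label{parts}
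\int\varphi\,\Ds w=\iint(w(x)-w(y))(\varphi(x)-\varphi(y))\,d\mu .
\end{equation}
As usual, this follows by symmetrizing over $\{|x-y|>\delta\}$ and letting
$\delta\to0$; the right-hand side converges absolutely by \eqref{class}. Now take
$\varphi=w\eta^2$ and integrate the algebraic identity
\begin{equation}\label{alg}
\begin{split}
\big(w(x)\eta(x)-w(y)\eta(y)\big)^2={}&(w(x)-w(y))(\varphi(x)-\varphi(y))\\
&+w(x)w(y)(\eta(x)-\eta(y))^2 .
\end{split}
\end{equation}
This gives the lemma.
\end{proof}

When $w=u$ is a solution of \eqref{eq}, the lemma says that
\begin{equation}\label{key}
Q_u[u\eta]=R_u[\eta]-(p-1)\int u^{p+1}\eta^2 .
\end{equation}
Fix a radial function $\chi\in C_0^\infty(B_2)$ with $0\leq\chi\leq1$ and $\chi=1$
in $B_1$, and let $\chi_r(x)=\chi(x/r)$.

\begin{proof}[\textbf{Proof of Theorem \ref{th:index}}]
We first bound the cost of one cut-off, and then choose the annuli.

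\medskip\noindent
\textbf{Step 1:} There is a constant $K$ such that $R_u[\chi_r]\leq K$ for all
$r\in(0,1]$.

\smallskip
By symmetry it suffices to integrate over $|x|\leq|y|$. There
$\chi_r(x)=\chi_r(y)$ unless $|x|<2r$ and $|y|>r$. Hence
\[
R_u[\chi_r]\leq C\int_{B_{2r}}u(x)\int_{|y|>r}u(y)\,
\frac{\min\{1,\,r^{-2}|x-y|^2\}}{|x-y|^{n+2s}}\,dy\,dx .
\]
The inner integral is at most $Cr^{-a-2s}$. Indeed, $u(y)\leq c_2r^{-a}$ for
$r<|y|\leq3$, the fraction has integral $Cr^{-2s}$, and the region $|y|>3$
contributes a bounded amount by \eqref{class}. Also
$\int_{B_{2r}}u\leq Cr^{n-a}$ by \eqref{bound}. Since $n-2a-2s=0$, the claim
follows.

\medskip\noindent
\textbf{Step 2:} $\Ind(u)\geq m$ for every integer $m\geq1$.

\smallskip
By \eqref{bound}, $u^{p+1}\geq c_1^{p+1}|x|^{-n}$ is not integrable at the origin.
So we can choose successively $1\geq r_0>r_1>\dots>r_m>0$ such that
\[
(p-1)\int_{A_j}u^{p+1}\geq4mK+1,\qquad A_j=\{2r_j<|x|<r_{j-1}\},\quad j=1,\dots,m .
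\]
Let $\eta_j=\chi_{r_{j-1}}-\chi_{r_j}\in C_0^\infty(\Rp)$, so that
$R_u[\eta_j]\leq4K$ by Step 1. For $\alpha\in\R^m$, the function
$\eta=\sum_j\alpha_j\eta_j$ is equal to $\alpha_j$ on $A_j$, and
$R_u[\eta]\leq4mK|\alpha|^2$ by the Cauchy--Schwarz inequality. As the $A_j$ are
disjoint, \eqref{key} gives
\[
Q_u\Big[\sum_j\alpha_j\,u\eta_j\Big]\leq4mK|\alpha|^2-(4mK+1)|\alpha|^2=-|\alpha|^2 .
\]
Finally, mollify the functions $u\eta_j\in C_0^2(\Rp)$. The mollifications converge
in $C^1$, with supports in a fixed compact subset of $\Rp$, so the $m\times m$
matrix of $Q_u$ on them is eventually negative definite. They then span an
$m$-dimensional subspace of $C_0^\infty(\Rp)$ on which $Q_u$ is negative definite.
\end{proof}

\begin{remark}
Since $r_0$ can be taken arbitrarily small, the index is infinite in every
punctured neighborhood of the origin. Our test functions are radial when $u$ is, so
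we also recover the fact, proved in \cite{CDR}, that the index is infinite among
radial functions.
\end{remark}

\section{Proof of Theorem \ref{th:inter}}\label{s:inter}

We use the classical principle that a positive supersolution makes a quadratic form
nonnegative. Let $w=u_2-u_1\geq0$ and suppose that $w\not\equiv0$. By convexity,
\[
\Ds w=u_2^p-u_1^p\geq p\,u_1^{p-1}w\geq0\quad\text{in }\Rp .
\]
At a zero of $w$ the integral defining $\Ds w$ would be negative, so $w>0$. Given
$\psi\in C_0^\infty(\Rp)$, Lemma \ref{lem} with $\eta=\psi/w$ yields
\[
[\psi]^2\geq\int\frac{\psi^2}{w}\,\Ds w\geq p\int u_1^{p-1}\psi^2 .
\]
Thus $\Ind(u_1)=0$, which contradicts Theorem \ref{th:index}. \qed

\appendix
\section{Doing without the estimate \texorpdfstring{\eqref{bound}}{(1.3)}}

The estimate \eqref{bound} was used to bound the error $R_u$ and to show that
$u^{p+1}$ is not integrable. Here we obtain substitutes for these two facts from
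the equation alone, for any $n>2s$. The techniques are standard: Step 1 is the test
function method combined with the convexity inequality of \cite{CC} (compare
\cite{AGHW}), Step 2 is in the spirit of \cite[Section 2]{DDW}, and Step 3 is De
Giorgi's iteration.

Fix an integer $k\geq n/s$. Then $(k-1)(p+1)\geq2k$, $(k-1)p\geq k$ and
$2k\geq n+2s$. If $u$ solves \eqref{eq}, so does $u^{(r)}(x)=r^au(rx)$ for every
$r>0$. We shall also use that, for $0\leq g\in L^{p+1}(\R^n)$,
\begin{equation}\label{holder}
R_g[\chi_r]\leq C\|g\|_{p+1}^2\quad\text{for all }r>0,\qquad
\lim_{r\to0}R_g[\chi_r]=0 .
\end{equation}
To see this, let
$\rho(x)=\int(\chi(x)-\chi(y))^2|x-y|^{-n-2s}\,dy\leq C(1+|x|)^{-n-2s}$ and
$\rho_r(x)=r^{-2s}\rho(x/r)$. From $2g(x)g(y)\leq g(x)^2+g(y)^2$ we get
$R_g[\chi_r]\leq C\int g^2\rho_r$. The norm of $\rho_r$ in $L^{n/(2s)}$, the dual
of $L^{(p+1)/2}$, does not depend on $r$. Moreover $\rho_r\to0$ in $L^1$ as
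$r\to0$, hence weakly in $L^{n/(2s)}$. This proves \eqref{holder}.

\medskip\noindent
\textbf{Step 1:} Every solution satisfies
$\int u(y)(1+|y|)^{-n-2s}\,dy\leq C(n,s)$.

\smallskip
Let $\xi=\chi_1-\chi_{1/4}$. By convexity,
$\Ds(\xi^k)\leq k\xi^{k-1}\Ds\xi\leq C\xi^{k-1}$. So, by H\"older's inequality,
\[
\int u^p\xi^k=\int u\,\Ds(\xi^k)\leq C\int u\,\xi^{k-1}
\leq C\Big(\int u^p\xi^k\Big)^{1/p}.
\]
It follows that $\int_{B_1\setminus B_{1/2}}u\leq C(n,s)$. Applied to $u^{(r)}$,
this reads $\int_{B_r\setminus B_{r/2}}u\leq Cr^{n-a}$. We conclude by summing over
dyadic annuli, since $0<n-a<n+2s$.

\medskip\noindent
\textbf{Step 2:} If $0<2\e<r$ and $\eta=(\chi_r-\chi_\e)^k$, then, with $C$
independent of $\e$ and $r$,
\[
R_u[\eta]\leq C\Big(\int u^{p+1}\eta^2\Big)^{\frac2{p+1}}+C .
\]

Put $\xi=\chi_r-\chi_\e$, so that $0\leq\xi\leq1$. For $\sigma\geq\tau\geq0$ we
have $\sigma^k-\tau^k\leq C\tau^{k-1}(\sigma-\tau)+C(\sigma-\tau)^k$, and hence
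\[
(\sigma^k-\tau^k)^2\leq C(\sigma\tau)^{k-1}(\sigma-\tau)^2+C(\sigma-\tau)^{2k}.
\]
Apply this to $\xi(x)$ and $\xi(y)$. In the last term, separate $\chi_r$ from
$\chi_\e$ and rescale. We obtain
\[
R_u[\eta]\leq C\,R_{u\xi^{k-1}}[\xi]
+C\sum_{\lambda\in\{\e,r\}}\iint u^{(\lambda)}(x)\,u^{(\lambda)}(y)\,
(\chi(x)-\chi(y))^{2k}\,d\mu .
\]
By \eqref{holder}, the first term is at most
$C\|u\xi^{k-1}\|_{p+1}^2\leq C\big(\int u^{p+1}\eta^2\big)^{2/(p+1)}$. In the
double integrals we may assume $|x|<2$ by symmetry, and then
\[
(\chi(x)-\chi(y))^{2k}|x-y|^{-n-2s}\leq C(1+|y|)^{-n-2s}.
\]
They are therefore bounded, by Step 1 applied to $u^{(\lambda)}$.

\medskip\noindent
\textbf{Step 3:} $\int_{B_1}u^{p+1}=+\infty$.

\smallskip
Suppose not, and let $v=\chi u\in L^{p+1}(\R^n)$. For
$t\geq T_0:=1+\max_{1/2\leq|x|\leq2}u$, put $w=(v-t)^+$. Where $w(x)>0$ we have
$|x|<1/2$ and $v(x)=u(x)>1$, and so
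\[
\Ds v(x)=u(x)^p+c_{n,s}\int\frac{(1-\chi(y))\,u(y)}{|x-y|^{n+2s}}\,dy\leq Cu(x)^p .
\]
Let $\eta=1-\chi_\e$ and $\varphi=w\eta^2$. Since $\varphi$ is nonnegative and
vanishes where $v\leq t$,
\[
(w(x)-w(y))(\varphi(x)-\varphi(y))\leq(v(x)-v(y))(\varphi(x)-\varphi(y)).
\]
Thus \eqref{alg}, and \eqref{parts} applied to $v$, give
$[w\eta]^2\leq C\int u^pw+R_w[\chi_\e]$. Use the Sobolev inequality
$\|w\eta\|_{p+1}^2\leq C[w\eta]^2$ and let $\e\to0$. By \eqref{holder},
\[
\|w\|_{p+1}^2\leq C\int u^pw,\qquad\text{with $C$ independent of }t\geq T_0 .
\]
Now take $T\geq T_0$, $w_j=\big(v-(2-2^{-j})T\big)^+$ and $Y_j=\int w_j^{p+1}$.
Where $w_{j+1}>0$ we have $w_j>2^{-j-1}T$, and so $u\leq w_j+2T\leq2^{j+3}w_j$.
Hence $Y_{j+1}^{2/(p+1)}\leq C2^{jp}Y_j$, that is,
\[
Y_{j+1}\leq Cb^jY_j^{1+\gamma},\qquad \gamma=\tfrac{p-1}2,\quad b=2^{p(p+1)/2}.
\]
For $T$ large, $Y_0$ is so small that $CY_0^\gamma\leq b^{-1/\gamma}$, and then
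$Y_j\leq b^{-j/\gamma}Y_0$ by induction. Letting $j\to\infty$ we find $u\leq2T$ in
$B_1\setminus\{0\}$, contrary to \eqref{eq}.

\medskip\noindent
\textbf{Step 4:} $\Ind(u)\geq m$ for every integer $m\geq1$.

\smallskip
Fix $r>0$ and let $\e\to0$. By Steps 2 and 3, the function
$\eta=(\chi_r-\chi_\e)^k$ satisfies $R_u[\eta]\big/\int u^{p+1}\eta^2\to0$. We can
therefore choose successively $\eta_1,\dots,\eta_m\in C_0^\infty(\Rp)$, with
disjoint supports, such that $mR_u[\eta_j]<(p-1)\int u^{p+1}\eta_j^2$. By
\eqref{key} and the Cauchy--Schwarz inequality, for $\alpha\in\R^m\setminus\{0\}$,
\[
Q_u\Big[\sum_j\alpha_j\,u\eta_j\Big]\leq
\sum_j\alpha_j^2\Big(mR_u[\eta_j]-(p-1)\int u^{p+1}\eta_j^2\Big)<0 .
\]
It remains to mollify, as in Section \ref{s:index}. \qed

\end{document}
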